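\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOsoft}{\tilde{\mathcal{O}}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title[Remote terms of P-recursive sequences]{Remote terms of P-recursive sequences \\ in time subquadratic in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $N$-th term of a sequence given by a linear recurrence of order~$r$, with polynomial coefficients of bounded degree, can be computed in $\bigOsoft(r^{3/2}\sqrt{N})$ field operations. This breaks the $r^2\sqrt{N}$ barrier of the method of Chudnovsky and Chudnovsky, and speeds up the computation of Cartier--Manin matrices and of characteristic polynomials of $p$-curvatures.
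\end{abstract}

\maketitle

\section{Introduction}

A sequence is \emph{P-recursive\/} if it satisfies a linear recurrence with polynomial coefficients. Factorials are of this kind, and so are the Taylor coefficients of algebraic functions and of solutions of linear differential equations with polynomial coefficients. Computing one remote term of such a sequence, without computing the terms before it, is a basic task of computer algebra. It is the main step in algorithms for factoring integers~\cite{Strassen76,BoGaSc07}, for counting points on curves~\cite{BoGaSc07,Harvey07,HaSu16} and for studying differential equations modulo a prime~\cite{BoSc09,BoCaSc14}. Most work on this task concerns the dependence on the index of the term. The present paper is about the dependence on the \emph{order\/} of the recurrence.

Let $\K$ be an effective field. We count arithmetic operations in~$\K$, and the notation $\bigOsoft(\,)$ hides polylogarithmic factors in all parameters. We write $\omega$ for a feasible exponent of matrix multiplication over~$\K$. By a recent result of OpenAI~\cite{OpenAI26}, every $\omega>9/4$ is feasible; see~\cite{DoLySaWa26} for a proof over arbitrary fields.

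Our input is a recurrence
\begin{equation}\label{eq:rec}
  \ell_0(n)\,u_n+\ell_1(n)\,u_{n-1}+\cdots+\ell_r(n)\,u_{n-r}=0
  \qquad (0\leqslant n\leqslant N),
\end{equation}
whose coefficients $\ell_i$ are polynomials over $\K$ of degree at most~$d$, together with initial values $u_{-r},\ldots,u_{-1}$ in~$\K$. The output is~$u_N$. We take $r,d\geqslant1$ and make the following assumption.
\begin{itemize}
\item[(H)] \emph{The characteristic of $\K$ is zero or larger than $N$, and $\ell_0(n)\neq0$ for $0\leqslant n\leqslant N$.}
\end{itemize}

The case of \emph{constant\/} coefficients is well understood. Binary powering of the companion matrix takes $\bigO(r^\omega\log N)$ operations. Fiduccia~\cite{Fiduccia85} observed that a power of a companion matrix is determined by a single polynomial of degree less than~$r$, and so lowered the cost to $\bigOsoft(r)$; see also~\cite{BoMo21}.

For \emph{polynomial\/} coefficients, the best known method is the baby-step/giant-step algorithm of Chudnovsky and Chudnovsky~\cite{ChCh88}, which extends Strassen's algorithm for the factorial~\cite{Strassen76}. It was refined by Bostan, Gaudry and Schost~\cite{BoGaSc07}; see also~\cite{BoClSa05,BoYu23}. If $C(n)$ is the companion matrix of~\eqref{eq:rec}, one first computes $C(n+s-1)\cdots C(n)$ as a matrix of rational functions in~$n$, and then uses its values to advance by $s$ steps at a time. The usual complexity bound is $\bigOsoft(r^\omega\sqrt{dN})$. Applying the values to a vector, rather than multiplying them together, gives $\bigOsoft(r^\omega sd+r^2N/s)$, which is
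\[ \bigOsoft\bigl(r^{1+\omega/2}\sqrt{dN}\bigr) \]
for the best choice of~$s$. Progress on $\omega$ cannot make this method subquadratic in~$r$. Indeed, the matrix has about $r^2sd$ coefficients, its values have $r^2N/s$ entries, and the sum of these numbers is at least $r^2\sqrt{dN}$.

Unlike Fiduccia's algorithm, this method makes no use of the companion shape. To our knowledge, it has remained open whether that shape can be used to get below $r^2$ while keeping the square root in~$N$. We show that it can.

\begin{thm}\label{th:main}
Assume \textup{(H)} and $N\geqslant d$. Then the term $u_N$ of the sequence defined by~\eqref{eq:rec} can be computed deterministically using
\[ \bigOsoft\bigl(r^{3/2}\,\min(d,r)^{\omega/2-1}\,\sqrt{dN}\bigr) \]
operations in $\K$.
\end{thm}

A more general statement, which deals with several solutions and several starting points at once, is given in Theorem~\ref{th:general}.

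For all values of $d$ and~$\omega$, the new bound is smaller than the previous one by a factor of at least~$\sqrt r$. With the current value of $\omega$, the exponent of~$r$ never exceeds $1.626$. For bounded~$d$ the cost is $\bigOsoft(r^{3/2}\sqrt N)$, and fast matrix multiplication is not needed. This case includes the $N$-th coefficient of $\exp(f)$ or of $(1+f)^\alpha$, for a polynomial $f$ of degree~$r$ with $f(0)=0$. Computing all of the first $N$ terms then costs $\bigOsoft(N)$ when $N\geqslant r$. The classical method beats this only for $N$ beyond $r^{2+\omega}$, whereas ours does so beyond~$r^3$. We do not improve the exponent of~$N$, and we do not reach the linear dependence on $r$ that holds for constant coefficients.

In Section~\ref{sec:appl} we give two applications over finite fields of characteristic~$p$. The Cartier--Manin matrix of a hyperelliptic curve of genus~$g$ can be computed in $\bigOsoft(g^{(\omega+1)/2}\sqrt p+g^{\omega+1})$ operations. The square-root algorithms of~\cite{BoGaSc07,HaSu16} rely on the classical method in size about~$2g$, so their coefficient of $\sqrt p$ is at least quadratic in~$g$. For the characteristic polynomial of the $p$-curvature of a differential operator of order and degree at most~$n$, we lower the term $n^{\omega+1}\sqrt p$ in the bound of Bostan, Caruso and Schost~\cite{BoCaSc14} to $n^{\omega+1/2}\sqrt p$.

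\medskip\noindent{\bf Main ideas.}
We view~\eqref{eq:rec} as a banded triangular linear system. A giant step of length~$s$ is given by an $r\times r$ block of the inverse matrix, at distance about $s$ from the diagonal. For constant coefficients the inverse is a Toeplitz matrix. In general, each of its diagonals is the sequence of values of \emph{one\/} rational function. All giant steps are therefore described by $2r-1$ rational functions instead of~$r^2$. These are the coefficients of a recurrence operator whose degree, about $sd$, is much larger than its order.

We compute this operator by the evaluation--interpolation strategy that Benoit, Bostan and van der Hoeven~\cite{BeBoHo12} designed for multiplying operators of unbalanced bidegree. Its values are found one $r\times r$ block at a time, by about $sd/r$ products with blocks of the original system, up to logarithmic factors. When $r>d$, we use the key idea of~\cite{BeBoHo12}: evaluation at \emph{exponential polynomials\/} splits each such product into products of $d\times d$ matrices, and the change of basis is a Hermite evaluation. Finally, as in~\cite{BoGaSc07}, the giant steps are extrapolated from the values at small integers.

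\section{Preliminaries}

We put $\mu=\min(d,r)$, and $\ell_i=0$ for $i<0$ and for $i>r$. Rows and columns of matrices are numbered from zero.

Polynomials of degree at most $d$ can be multiplied in $\bigOsoft(d)$ operations over any field~\cite{CaKa91}. The same bound holds for Taylor shifts, for interpolation, and for conversion to the basis of falling factorials~\cite{GaGe13,BoSc05}. Evaluation at $M$ points costs $\bigOsoft(d+M)$.

For $1\leqslant k\leqslant r$, an $r\times r$ matrix can be multiplied by an $r\times k$ matrix in $\bigO(r^2k^{\omega-2})$ operations, by cutting both into $k\times k$ blocks. In the same way, a triangular system of size $r$ with $k$ right-hand sides can be solved in $\bigOsoft(r^2k^{\omega-2})$ operations.

We will also need the following classical result~\cite{Chin76}. It holds in any characteristic, since it amounts to fast Chinese remaindering and Taylor shifts~\cite[Ch.~10]{GaGe13}. By the \emph{$e$-jet\/} of a polynomial at~$\alpha$ we mean the vector of its first $e$ coefficients in powers of $x-\alpha$.

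\begin{thm}[Hermite evaluation and interpolation]\label{th:hermite}
Let $\alpha_0,\ldots,\alpha_{c-1}$ be distinct elements of~$\K$, and let $f\in\K[x]$ have degree less than~$M$. The $e$-jets of $f$ at these points can be computed in $\bigOsoft(M+ce)$ operations. If $M\leqslant ce$, then $f$ can be recovered from them in $\bigOsoft(ce)$ operations.
\end{thm}

\section{The new algorithm: baby steps}\label{sec:baby}

\subsection{Recurrences as banded systems}
Assume (H) and let $J=\lfloor(N+1)/r\rfloor$. For $0\leqslant j<J$, define the $r\times r$ matrices
\[
 P_j=\bigl(\ell_{a-b}(jr+a)\bigr)_{0\leqslant a,b<r},\qquad
 Q_j=\bigl(\ell_{r+a-b}(jr+a)\bigr)_{0\leqslant a,b<r}.
\]
The matrix $P_j$ is lower triangular, and it is invertible by~(H). Let $U_j$ be the column vector with entries $u_{jr},\ldots,u_{jr+r-1}$, so that $U_{-1}$ holds the initial values. The first $Jr$ equations of~\eqref{eq:rec} read
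\begin{equation}\label{eq:block}
  U_j=-P_j^{-1}Q_j\,U_{j-1}\qquad(0\leqslant j<J).
\end{equation}

The matrix $\mathbf L=(\ell_{n-n'}(n))_{0\leqslant n,n'<Jr}$ is block bidiagonal, with $P_j$ in position $(j,j)$ and $Q_j$ in position $(j,j-1)$. Let $G$ be its inverse. The $r\times r$ blocks of $G$ on and below the diagonal are
\[ G_{i,j}=(-1)^{i-j}\,P_i^{-1}Q_i\,P_{i-1}^{-1}Q_{i-1}\cdots P_{j+1}^{-1}Q_{j+1}\,P_j^{-1}. \]
Hence, for $i>j$,
\begin{equation}\label{eq:moves}
  G_{i,j}=-P_i^{-1}Q_i\,G_{i-1,j}=-G_{i,j+1}\,Q_{j+1}P_j^{-1}.
\end{equation}
Iterating~\eqref{eq:block}, we also get the giant-step formula
\begin{equation}\label{eq:giant}
  U_{j+m}=-G_{j+m,j}\,Q_j\,U_{j-1}\qquad(0\leqslant j\leqslant j+m<J).
\end{equation}

We call \emph{move\/} the multiplication of an $r\times r$ matrix by some $P_j^{-1}$ or~$Q_j$, on the left or on the right. By~\eqref{eq:moves}, two moves take us from a block of $G$ to the block below it, or to the block on its left.

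\subsection{Evaluation--interpolation at exponential polynomials}
When $r$ is larger than $d$, the $r^2$ entries of $P_j$ and $Q_j$ depend on only $\bigO(rd)$ coefficients, and a move should be cheaper than a matrix product.

Say that an $m\times m$ matrix is \emph{of type $d$\/} if its entry $(a,b)$ equals $\lambda_{a-b}(a)$, where the $\lambda_\delta$ for $|\delta|<m$ are polynomials of degree at most~$d$. We represent such a matrix by these polynomials. Its transpose is again of type~$d$, and so is any principal submatrix on consecutive indices. Their representations are obtained by Taylor shifts, in $\bigOsoft(md)$ operations.

The $e$-jet of $\sum_n f_nx^n$ at $\alpha$ is obtained by pairing the sequence $(f_n)$ with the exponential polynomials $\binom ni\alpha^{n-i}$ for $i<e$. In these coordinates a recurrence operator of degree $d$ acts by small blocks, whatever its order. The next lemma adapts~\cite[\S3]{BeBoHo12} to our setting; van der Hoeven~\cite{vdHoeven16} uses Hermite evaluation in a similar way to apply one operator to many polynomials.

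\begin{lem}\label{lem:product}
Let $d\leqslant m\leqslant r$, and assume that the characteristic of $\K$ is zero or at least~$3r$. Given an $m\times m$ matrix $\Lambda$ of type $d$ and a matrix $X\in\K^{m\times r}$, we can compute $\Lambda X$ in $\bigOsoft(mr\,d^{\omega-2})$ operations.
\end{lem}

\begin{proof}
For $|\delta|<m$, write
\[ \lambda_\delta(b+\delta)=\sum_{l=0}^{d}c_{\delta,l}\;b(b-1)\cdots(b-l+1) \]
as polynomials in~$b$. This takes $\bigOsoft(md)$ operations. With $\partial=d/dx$, consider the differential operator
\[ T=\sum_{\delta,l}c_{\delta,l}\,x^{m+\delta+l}\partial^l=\sum_{l=0}^{d}t_l(x)\,\partial^l . \]
Its coefficients $t_l$ have degree less than $3m$, and $T(x^b)=\sum_\delta\lambda_\delta(b+\delta)\,x^{m+b+\delta}$. Identify a column of $X$ with a polynomial $f$ of degree less than~$m$. Then $T(f)$ has degree less than $3m$, and its coefficients of $x^m,\ldots,x^{2m-1}$ form the corresponding column of $\Lambda X$. So it suffices to apply $T$ to $r$ polynomials.

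We use the $\lceil3m/d\rceil$ points $\alpha=0,1,2,\ldots$, which are distinct in~$\K$. By Theorem~\ref{th:hermite}, the $2d$-jets of the $r$ polynomials and the $d$-jets of the $t_l$ at all these points can be computed in $\bigOsoft(mr)$ operations.

Fix $\alpha$, and let $(t_{l,e})_{0\leqslant e<d}$ be the $d$-jet of $t_l$ at~$\alpha$. Put $t_{l,e}=0$ for all other~$e$. Since $T$ has order at most $d$, the $d$-jet of $T(f)$ at $\alpha$ depends only on the $2d$-jet of~$f$. The matrix $\Phi_\alpha$ of this linear map has entries
\[ (\Phi_\alpha)_{i,j}=\sum_{l\leqslant\min(j,d)}t_{l,\,i-j+l}\,\frac{j!}{(j-l)!}\qquad(i<d,\ j<2d). \]
For fixed $\delta=i-j$, this is $j!$ times the coefficient of $y^j$ in
\[ \Bigl(\sum_{l\leqslant d}t_{l,\delta+l}\,y^l\Bigr)\Bigl(\sum_{e<2d}\frac{y^e}{e!}\Bigr). \]
Each diagonal of $\Phi_\alpha$ thus costs one polynomial product, and $\Phi_\alpha$ costs $\bigOsoft(d^2)$ operations. Applying it to $r$ jets costs $\bigO(rd^{\omega-1})$. Summed over the $\bigO(m/d)$ points, this is $\bigOsoft(mr\,d^{\omega-2})$. Finally, the $r$ polynomials $T(f)$ are recovered by Hermite interpolation in $\bigOsoft(mr)$ operations.
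\end{proof}

\begin{lem}\label{lem:solve}
Let $d\leqslant r$, and assume that the characteristic of $\K$ is zero or at least~$3r$. Given an invertible triangular $r\times r$ matrix $P$ of type $d$ and a matrix $X\in\K^{r\times r}$, we can compute $P^{-1}X$ in $\bigOsoft(r^2d^{\omega-2})$ operations.
\end{lem}

\begin{proof}
We treat lower triangular matrices, the other case being symmetric. We solve systems $PY=X$ of size $m\leqslant r$, with $r$ right-hand sides, by recursion on~$m$.

If $m\leqslant d$, we compute the entries of $P$ by multipoint evaluation, invert $P$ and multiply. This costs $\bigOsoft(md+rm^{\omega-1})$, which is $\bigOsoft(mr\,d^{\omega-2})$.

If $m>d$, we split the indices into two halves. A recursive call gives $Y_1=P_{11}^{-1}X_1$. Applying $P$ to $Y_1$ padded with zeros gives $P_{21}Y_1$, at cost $\bigOsoft(mr\,d^{\omega-2})$ by Lemma~\ref{lem:product}. A second recursive call gives $Y_2=P_{22}^{-1}(X_2-P_{21}Y_1)$. The representations of $P_{11}$ and $P_{22}$ cost $\bigOsoft(md)$.

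The recursion has depth $\bigO(\log r)$, and the sizes on each level add up to at most~$r$. The bound follows.
\end{proof}

\begin{lem}\label{lem:move}
Assume \textup{(H)} and $N\geqslant3r$. For any set of $J'$ indices $j<J$, after a precomputation of cost $\bigOsoft(J'r^2+rd)$, every move with one of these indices can be performed in $\bigOsoft(r^2\mu^{\omega-2})$ operations.
\end{lem}

\begin{proof}
If $d\geqslant r$, we evaluate $\ell_0,\ldots,\ell_r$ at the $J'r$ relevant integers. This gives the entries of all the $P_j$ and $Q_j$ concerned, and a move then costs $\bigOsoft(r^\omega)$.

If $d<r$, then $P_j$ and $Q_j$ are of type~$d$, and Taylor shifts by $jr$ give their representations in $\bigOsoft(rd)$ operations. Moves on the left are covered by Lemmas~\ref{lem:product} and~\ref{lem:solve}. Moves on the right reduce to these lemmas by transposition.
\end{proof}

\subsection{Computing a block diagonal of the inverse}
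Sliding a block of $G$ along its diagonal would take one step down and one step to the right. The second step requires inverting some~$Q_j$, which is impossible when $\ell_r$ vanishes at an integer in the range. We avoid it by the standard divide-and-conquer scheme for overlapping products.

\begin{lem}\label{lem:stair}
Let $m\geqslant1$ and $J'+m\leqslant J$. The blocks $G_{j+m,j}$ for $0\leqslant j<J'$ can be computed using $\bigO((J'+m)\log(m+1))$ moves.
\end{lem}

\begin{proof}
Cut $\{0,\ldots,J'-1\}$ into at most $J'/m+1$ intervals $[a,b]$ with $b-a<m$. For each of them, we reach the block $G_{a+m,b}$ from $G_{b,b}=P_b^{-1}$ by at most $m$ steps down.

Now suppose that we know $G_{a+m,b}$ for some interval $[a,b]$ with $b-a<m$. If $a=b$, this is the required block. Otherwise let $c=\lfloor(a+b)/2\rfloor$. We reach $G_{a+m,c}$ by $b-c$ steps to the left, and $G_{c+1+m,b}$ by $c+1-a$ steps down. We then treat $[a,c]$ and $[c+1,b]$ recursively. The number of steps taken before the recursive calls equals the number of elements of the interval. Hence each initial interval needs $\bigO(m\log(m+1))$ moves.
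\end{proof}

\section{The new algorithm: giant steps}\label{sec:giant}

\subsection{Interpolation along the diagonals}
Define rational functions $\gamma_\delta\in\K(z)$ by $\gamma_0=1/\ell_0(z)$ and
\begin{equation}\label{eq:gamma}
 \gamma_\delta(z)=-\frac1{\ell_0(z+\delta)}\sum_{i=1}^{\min(r,\delta)}\ell_i(z+\delta)\,\gamma_{\delta-i}(z)\qquad(\delta\geqslant1).
\end{equation}

\begin{lem}\label{lem:degree}
The product $\gamma_\delta(z)\,\ell_0(z)\cdots\ell_0(z+\delta)$ is a polynomial of degree at most~$\delta d$. Under \textup{(H)}, the entry $(n+\delta,n)$ of $G$ equals $\gamma_\delta(n)$ whenever $0\leqslant n\leqslant n+\delta<Jr$.
\end{lem}

\begin{proof}
Call this product $\pi_\delta$. Then $\pi_0=1$, and~\eqref{eq:gamma} gives
\[ \pi_\delta(z)=-\sum_{i=1}^{\min(r,\delta)}\ell_i(z+\delta)\,\pi_{\delta-i}(z)\prod_{e=\delta-i+1}^{\delta-1}\ell_0(z+e). \]
By induction, each term is a polynomial of degree at most $d+(\delta-i)d+(i-1)d=\delta d$. For the second claim, note that column $n$ of the identity $\mathbf LG=I$ is the recursion~\eqref{eq:gamma} evaluated at $z=n$.
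\end{proof}

Fix an integer $m\geqslant2$ and put
\[ s=(m+1)r,\qquad h(z)=\prod_{e=0}^{s-1}\ell_0(z+e),\qquad g_\delta=h\,\gamma_\delta\quad(|\delta-mr|<r). \]
These indices $\delta$ are all less than~$s$. By Lemma~\ref{lem:degree}, $h$ and the $2r-1$ functions $g_\delta$ are polynomials of degree at most~$sd$. Moreover, if $j+m+1<J$, then the entries of the giant-step matrix are
\begin{equation}\label{eq:entries}
 (G_{j+m,j})_{a,b}=\frac{g_{mr+a-b}(jr+b)}{h(jr+b)}\qquad(0\leqslant a,b<r).
\end{equation}
The denominator is nonzero by~(H), because $jr+b+s-1<(j+m+2)r\leqslant Jr$.

\begin{lem}\label{lem:interp}
Assume \textup{(H)}, $m\geqslant2$ and $(m+1)(d+1)<J$. Then $h$ and the polynomials $g_\delta$ can be computed in $\bigOsoft(md\,r^2\mu^{\omega-2})$ operations.
\end{lem}

\begin{proof}
We interpolate at the points $n=0,1,\ldots,sd$. They are distinct in $\K$, since $sd+s<Jr\leqslant N+1$. For the same reason, $\ell_0$ does not vanish at $0,\ldots,sd+s$. After evaluating $\ell_0$ there, we obtain the values of $h$ from $h(n+1)=h(n)\,\ell_0(n+s)/\ell_0(n)$, at total cost $\bigOsoft(sd)$.

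For $n\leqslant sd$ and $|\delta-mr|<r$, the entry $(n+\delta,n)$ of $G$ lies in a block $G_{i,j}$ with $j\leqslant(m+1)d$ and $i-j\in\{m-1,m,m+1\}$. We apply Lemma~\ref{lem:stair} to each of these three offsets, with $J'=(m+1)d+1$. This is allowed, since $J'+m+1\leqslant J$. It takes $\bigOsoft(md)$ moves, which involve $\bigO(md)$ indices. As $J\geqslant7$, we have $N\geqslant3r$, and Lemma~\ref{lem:move} bounds the cost by $\bigOsoft(md\,r^2\mu^{\omega-2})$.

By Lemma~\ref{lem:degree}, we now know all the values $g_\delta(n)=h(n)\gamma_\delta(n)$. The $2r$ interpolations cost $\bigOsoft(r\cdot sd)=\bigOsoft(md\,r^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The polynomials $h$ and $g_\delta$ depend neither on the initial values nor on the point at which the recurrence is started. For $a\in\K$, call \emph{recurrence started at $a$\/} the recurrence~\eqref{eq:rec} with each $\ell_i(n)$ replaced by $\ell_i(a+n)$. By~\eqref{eq:gamma}, its associated polynomials are $h(a+z)$ and $g_\delta(a+z)$. This leads to the following more general result.

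\begin{thm}\label{th:general}
Let $1\leqslant k\leqslant r$ and $1\leqslant t\leqslant d+1$. Let $a_1,\ldots,a_t\in\K$ be such that the recurrences started at these points satisfy~\textup{(H)}. Given $k$ vectors of initial values for each of them, we can compute all the corresponding vectors $(u_{N-r+1},\ldots,u_N)$ using
\[ \bigOsoft\bigl(r^{3/2}(k\mu)^{\omega/2-1}\sqrt{t\,dN}+t\,d\,r^2k^{\omega-2}\bigr) \]
operations in~$\K$.
\end{thm}

\begin{proof}
After Taylor shifts, we may assume that $a_1=0$. From now on the $U_j$ are $r\times k$ matrices. Put
\[
 C=r^{3/2}(k\mu)^{\omega/2-1}\sqrt{t\,dN},\qquad
 m_*=\sqrt{\frac{t\,Nk^{\omega-2}}{rd\,\mu^{\omega-2}}},
\]
so that
\begin{equation}\label{eq:balance}
 m_*\,d\,r^2\mu^{\omega-2}=C=t\,rNk^{\omega-2}/m_* .
\end{equation}
Let $m=\min(\lfloor m_*\rfloor,\lfloor N/(8rd)\rfloor)$.

Suppose first that $m<2$. We evaluate the $\ell_i$ at all the points $a_\nu+n$ and apply~\eqref{eq:block} with dense linear algebra. A last, incomplete block is treated in the same way, by a smaller triangular system. The cost is $\bigOsoft(t(N+r)\,rk^{\omega-2}+rd)$. Either $m_*<2$, and then $t\,rNk^{\omega-2}<2C$ by~\eqref{eq:balance}, or $N<16rd$. In both cases the cost is within the stated bound.

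Suppose now that $m\geqslant2$. Then
\[ (m+1)(d+1)<4md\leqslant N/(2r)\leqslant J, \]
so Lemma~\ref{lem:interp} applies. Let $\mathcal J$ be the set of multiples $j\geqslant0$ of $m+1$ such that $j+m+1<J$. It has $\bigO(N/(mr))$ elements. The algorithm has four steps.
\begin{enumerate}
\item[(S1)] Compute $h$ and the $g_\delta$.
\item[(S2)] Evaluate $h$, the $g_\delta$ and the $\ell_i$ at all points $a_\nu+jr+b$, for $1\leqslant\nu\leqslant t$, $j\in\mathcal J$ and $0\leqslant b<r$.
\item[(S3)] For each $\nu$, and for $j\in\mathcal J$ in increasing order, form $Q_j$ and $G_{j+m,j}$ using~\eqref{eq:entries}, and deduce $U_{j+m}$ from $U_{j-1}$ using~\eqref{eq:giant}.
\item[(S4)] For each $\nu$, compute the remaining blocks using~\eqref{eq:block}, and then the last, incomplete block.
\end{enumerate}
In the last two steps, all formulas refer to the recurrence started at~$a_\nu$. The output $U_{j+m}$ of one giant step is the input of the next one, so the algorithm is correct.

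Step (S1) costs $\bigOsoft(md\,r^2\mu^{\omega-2})$ by Lemma~\ref{lem:interp}. Step (S2) evaluates $\bigO(r)$ polynomials of degree $\bigO(mrd)$ at $\bigO(tN/m)$ points, at cost $\bigOsoft(md\,r^2+t\,rN/m)$. Step (S3) consists of $\bigO(tN/(mr))$ products of an $r\times r$ matrix by an $r\times k$ matrix, and costs $\bigO(t\,rNk^{\omega-2}/m)$.

In step (S4), at most $m+1$ complete blocks remain for each~$\nu$. We pad $U_j$ with zero columns and use Lemma~\ref{lem:move}. Since $t\leqslant d+1$, the cost is $\bigOsoft(md\,r^2\mu^{\omega-2}+t\,rd)$. The incomplete blocks cost $\bigOsoft(t\,(r^2k^{\omega-2}+rd))$.

The total is therefore
\[ \bigOsoft\bigl(md\,r^2\mu^{\omega-2}+t\,rNk^{\omega-2}/m+t\,d\,r^2k^{\omega-2}\bigr). \]
By~\eqref{eq:balance}, the first term is at most~$C$. The second term is $\bigO(C)$ if $m=\lfloor m_*\rfloor$, and $\bigO(t\,d\,r^2k^{\omega-2})$ otherwise.
\end{proof}

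\begin{proof}[Proof of Theorem~\ref{th:main}]
If $N\geqslant rd$, we apply Theorem~\ref{th:general} with $k=t=1$ and note that $d\,r^2\leqslant r^{3/2}\sqrt{dN}$. If $d\leqslant N<rd$, we evaluate the $\ell_i$ at $0,\ldots,N$ and unroll the recurrence. This costs $\bigOsoft(rN)$, and $rN\leqslant r^{3/2}\sqrt{dN}$.
\end{proof}

\section{Two applications in positive characteristic}\label{sec:appl}

The \emph{transition matrix\/} of~\eqref{eq:rec} is the matrix that sends $(u_{-r},\ldots,u_{-1})$ to $(u_{N-r+1},\ldots,u_N)$. Theorem~\ref{th:general} with $k=r$ computes it for $t\leqslant d+1$ starting points in
\begin{equation}\label{eq:transition}
 \bigOsoft\bigl(r^{(\omega+1)/2}\mu^{\omega/2-1}\sqrt{t\,dN}+t\,d\,r^{\omega}\bigr)
\end{equation}
operations. In this section, $\K$ is a finite field of odd characteristic~$p$.

\subsection{Cartier--Manin matrices}
Consider a hyperelliptic curve $y^2=f(x)$ of genus~$g$, where $f\in\K[x]$ is squarefree of degree $r\in\{2g+1,2g+2\}$. Assume that $p>r$. After a translation of~$x$, we may assume that $f(0)\neq0$. Write $F=f^{(p-1)/2}=\sum_nF_nx^n$. The \emph{Cartier--Manin matrix\/} of the curve is $(F_{ip-j})_{1\leqslant i,j\leqslant g}$. It determines the zeta function of the curve modulo~$p$; see~\cite{BoGaSc07,HaSu16}.

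The coefficients of $F$ satisfy a recurrence whose leading coefficient vanishes at the multiples of~$p$. We cross these singularities by introducing unknowns, in the manner of algorithms for polynomial solutions of differential equations~\cite{BoClSa05,BoSc09}.

\begin{thm}\label{th:cartier}
The Cartier--Manin matrix can be computed using
\[ \bigOsoft\bigl(g^{(\omega+1)/2}\sqrt p+g^{\omega+1}\bigr) \]
operations in~$\K$.
\end{thm}

\begin{proof}
Write $f=\sum_if_ix^i$. A power series $v=\sum_nv_nx^n$ satisfies the equation $2fv'+f'v=0$ if and only if
\begin{equation}\label{eq:cm}
 \sum_{i=0}^rf_i\,(n-i/2)\,v_{n-i}=0
\end{equation}
for all $n\geqslant0$, where $v_n=0$ for $n<0$. The polynomial $F$ is a solution, and so is $F(x)\,c(x^p)$ for every polynomial~$c$. Let $\mathcal T$ be the transition matrix of~\eqref{eq:cm} for the steps $n=1,\ldots,p-1$. The leading coefficient $f_0n$ does not vanish there. Hence~\eqref{eq:transition} applies with $d=t=1$ and $N=p-2$, and $\mathcal T$ costs $\bigOsoft(g^{(\omega+1)/2}\sqrt p+g^\omega)$ operations.

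Let $A=\lfloor r/2\rfloor+1$. For $w=(w_1,\ldots,w_{A-1})\in\K^{A-1}$, define a polynomial $v$ of degree less than $Ap$ by setting $v_0=F_0$ and $v_{ap}=w_a$, and by imposing~\eqref{eq:cm} for all $n<Ap$ not divisible by~$p$. Put $V_a=(v_{ap-r},\ldots,v_{ap-1})$. The coefficients of~\eqref{eq:cm} have period~$p$. So $V_{a+1}$ is obtained from $V_a$ by dropping the first entry, appending $v_{ap}$ and applying~$\mathcal T$. We can thus compute $V_1,\ldots,V_A$ as affine functions of $w$ in $\bigO(g^{\omega+1})$ operations.

We claim that $V_A=0$ if and only if $v=F$. Since $p>r$ and $A-r/2\geqslant1/2$, we have $\deg F=r(p-1)/2<Ap-r$. Therefore the choice $w_a=F_{ap}$ gives $v=F$ and $V_A=0$.

Conversely, suppose that $V_A=0$. As $F_0\neq0$, there is a polynomial $c$ such that $F(x)\,c(x^p)$ and $v$ have the same coefficients of $x^{ap}$ for $0\leqslant a<A$. They then agree modulo $x^{Ap}$, so $v$ satisfies~\eqref{eq:cm} for all $n<Ap$. Because $V_A=0$, it also satisfies~\eqref{eq:cm} for $n\geqslant Ap$. Hence $(v/F)'=0$, that is, $v/F\in\K(x^p)$. The order of any pole of $v/F$ is a multiple of~$p$, while the roots of $F$ have multiplicity less than~$p$. So $v/F$ is a polynomial in~$x^p$. Its degree is less than
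\[ Ap-r-r(p-1)/2=(A-r/2)\,p-r/2<p. \]
It is therefore constant, and $v_0=F_0$ gives $v=F$.

It follows that the linear system $V_A=0$ has a unique solution~$w$, which we find in $\bigO(g^\omega)$ operations. For this $w$, the vectors $V_1,\ldots,V_g$ contain all the entries $F_{ip-j}$.
\end{proof}

\subsection{Characteristic polynomials of $p$-curvatures}
Let $L=\sum_{i\leqslant\rho}f_i(x)\partial^i$ be a differential operator of order $\rho\geqslant1$, with coefficients in $\K[x]$ of degree at most $d$, where $d\geqslant1$. Its \emph{$p$-curvature\/} $\mathbf A_p$ is the $\K(x)$-linear map induced by $\partial^p$ on $\K(x)\langle\partial\rangle/\K(x)\langle\partial\rangle L$. Put
\[ \Xi(L)=f_\rho(x)^p\det(Y-\mathbf A_p). \]
Bostan, Caruso and Schost~\cite{BoCaSc14} compute $\Xi(L)$ at a cost whose main term, for large~$p$, is $\bigOsoft((\rho+d)^\omega d\sqrt p)$.

We use their description of $\Xi(L)$, which is as follows~\cite[\S3]{BoCaSc14}. Let $\theta=x\partial$. Using $x^j\partial^j=\theta(\theta-1)\cdots(\theta-j+1)$, write
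\[ L\,\partial^d=\sum_{i=0}^r\ell_{r-i}(\theta)\,\partial^i,\qquad \ell_0\neq0, \]
where $1\leqslant r\leqslant\rho+d$ and $\deg\ell_i\leqslant d$. Let $\mathcal T(\theta)$ be the transition matrix, for $N=p-1$, of the recurrence~\eqref{eq:rec} started at an indeterminate~$\theta$. Then there is a polynomial $R\in\K[Z,Y]$, of degree at most $d$ in~$Z$, such that
\begin{equation}\label{eq:bcs}
\begin{split}
 R(\theta^p-\theta,Y)&=\det\bigl(Y-\mathcal T(\theta)\bigr)\prod_{n=0}^{p-1}\ell_0(\theta+n),\\
 R(x^pY,Y)&=Y^d\,\Xi(L).
\end{split}
\end{equation}

\begin{thm}\label{th:pcurv}
If $p>2d$, then $\Xi(L)$ can be computed, as a polynomial in $x^p$ and~$Y$, using
\[ \bigOsoft\bigl((\rho+d)^{(\omega+1)/2}\,d^{\omega/2}\sqrt p+(\rho+d)^\omega d^2\bigr) \]
operations in~$\K$.
\end{thm}

\begin{proof}
The $\ell_i$ are obtained by conversions from the basis of falling factorials, in $\bigOsoft((\rho+d)d)$ operations. If $\K=\F_p$, we pass to a quadratic extension. The least quadratic nonresidue is smaller than $\sqrt p+1$, so we can find one by trial within the stated cost. We may thus assume that we have an element $\xi\in\K\setminus\F_p$.

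Consider the points $a=c\,\xi$ for $c=0,\ldots,2d$. They lie in distinct cosets of~$\F_p$, so the values $a^p-a$ are distinct. At most $d$ of these cosets contain a root of~$\ell_0$.

We first compute the products $\prod_{n<p}\ell_0(a+n)$ for all these points. To do so, let $e=\lfloor\sqrt p\rfloor$ and expand $\prod_{n<e}\ell_0(z+n)$. We evaluate this polynomial at the points $a+je$ for $j<e$, and evaluate the remaining $\bigO(\sqrt p)$ factors of each product directly by multipoint evaluation. The cost is $\bigOsoft(d\sqrt p)$. We keep $d+1$ points for which the product is nonzero.

The recurrences started at these points satisfy (H) with $N=p-1$. By~\eqref{eq:transition} with $t=d+1$ and $\mu\leqslant d$, their transition matrices $\mathcal T(a)$ can be computed within the stated bound. Their characteristic polynomials cost $\bigOsoft(d\,r^\omega)$ in total~\cite{KellerGehrig85}. The first identity in~\eqref{eq:bcs} now gives $R(Z,Y)$ for $d+1$ distinct values of~$Z$. We interpolate $R$ in $\bigOsoft(rd)$ operations, and read off $\Xi(L)$ from the second identity.
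\end{proof}

Since $d\leqslant\rho+d$, the coefficient of $\sqrt p$ in Theorem~\ref{th:pcurv} is smaller than that of~\cite{BoCaSc14} by a factor of at least $\sqrt{\rho+d}$.

\end{document}
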